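\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{{\mathcal U}}

\title{Generic determinacy in small game forms\\ and its failure under the Borda rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which numbers of players, strategies, and outcomes guarantee that a game form has finitely many equilibrium outcome distributions for generic utilities. We also show that the Borda rule lacks this property: with four candidates, it has a continuum of equilibrium outcome distributions for an open set of utility profiles.
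\end{abstract}

\section{Introduction}

Several players choose strategies, and a rule turns their choices into an outcome. The players care only about the outcome. An analyst who knows the rule and the utilities would like Nash equilibrium to leave only finitely many predictions. If every strategy profile has its own outcome, it does so for almost all utilities \citep{Wilson71,Harsanyi73}. \citet{KW82} obtained the same conclusion for distributions over the terminal nodes of a game tree. In most institutions, however, many profiles lead to the same outcome. A voter cares about who is elected and not about the ballots, so the game has payoff ties that no change of utilities can remove.

Call a rule, or game form, \emph{determinate} if it has finitely many equilibrium outcome distributions for generic utilities. \citet{GM01} proved that game forms with two outcomes are determinate and found one with three players and six outcomes that is not. Their example raises two questions.

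The first is how large a game form must be for determinacy to fail. It can fail with two players and four outcomes \citep{KLM08}, but not with two players and three outcomes \citep{Pimienta10}. The closest work to ours is \citet{LMS15}. They prove determinacy for the formats $2\times k$, $3\times3$, and $2\times2\times2$, and they give a counterexample with three players and three outcomes. We complete the classification. There are exactly two more formats that guarantee determinacy, $2\times2\times3$ and $2\times2\times2\times2$. Every remaining format with at least three players has a counterexample with only three outcomes. In particular, determinacy holds when four players each make a binary choice and can fail when five do. We also classify the game forms that may use chance. For those, the two additional formats are no longer safe.

The second question is whether the rules that are actually used are determinate. Sender--receiver cheap talk is \citep{Park97}, and so is plurality voting \citep{DeSinopoli01}. \citet{DIP15} add negative plurality voting and, for three candidates, approval voting. To our knowledge, the question has remained open for the Borda rule. We show that the answer is negative, already with four candidates and eight voters.

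Section~\ref{sec:model} sets up the model and a way of counting degrees of freedom. Section~\ref{sec:examples} shows by example how a continuum of outcome distributions can survive perturbations. The classification is Theorem~\ref{thm:formats} in Section~\ref{sec:main}, and the result on the Borda rule is Theorem~\ref{thm:borda} in Section~\ref{sec:borda}. Section~\ref{sec:discussion} describes what is left open. Auxiliary results are in Appendix~\ref{app:aux} and the remaining proofs in Appendix~\ref{app:proofs}. The known cases of Theorem~\ref{thm:formats} are proved along the way, so we rely only on textbook algebra and semialgebraic geometry.

\section{The model}\label{sec:model}

There are $n\geq2$ players and a set $\Omega$ of $q$ outcomes. Player $i$ has a set $S_i$ of $k_i\geq2$ pure strategies. We identify outcomes with the unit vectors of $\R^\Omega$ and write $\Delta\Omega$ for their convex hull. A \emph{game form} is a map $\theta\colon S_1\times\dots\times S_n\to\Delta\Omega$. It is \emph{deterministic} if all its values lie in $\Omega$. Its \emph{format} is $k_1\times\dots\times k_n$, up to the order of the players.

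A mixed strategy profile $\sigma$ induces an outcome distribution $p(\sigma)$. A utility profile is a point $u=(u_1,\dots,u_n)$ of $\cU=(\R^\Omega)^n$, and player $i$'s payoff is $u_i\cdot p(\sigma)$. Let $O(u)$ be the set of distributions induced by the Nash equilibria for $u$.

\subsection{Determinacy}

\begin{definition}
A game form is \emph{indeterminate} if $O(u)$ is infinite for all $u$ in some nonempty open subset of $\cU$. Otherwise, it is \emph{determinate}.
\end{definition}

All sets involved are semialgebraic. So an infinite $O(u)$ contains a continuum, and for a determinate game form $O(u)$ is finite outside a closed null set of utility profiles. Indeterminacy is preserved if we duplicate a strategy, add a player who has no influence, or add an outcome that never occurs.

\subsection{Degrees of freedom}

We describe a mixed strategy of player $i$ by $k_i-1$ of its probabilities. Then $p$ is a polynomial map that is affine in each player's variables. Let $D_ip(\sigma)$ be its matrix of partial derivatives with respect to player $i$'s variables. This matrix does not depend on $\sigma_i$. Its column space $L_i(\sigma)$ consists of the directions in which $i$ can move the outcome distribution. A completely mixed profile is an equilibrium if and only if
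\begin{equation*}
u_i\perp L_i(\sigma)\quad\text{for all }i.
\end{equation*}

A \emph{subform} restricts each player to a nonempty subset of their strategies. When we give its format, we omit the players who are left with one strategy. Every equilibrium is a completely mixed equilibrium of a subform.

\begin{definition}
A \emph{sweep} of a game form is a semialgebraic, real-analytic map $(u,t)\mapsto\sigma(u,t)$, defined on a nonempty open box $B\subseteq\cU\times\R$, such that
\begin{enumerate}
\item $\sigma(u,t)$ is a completely mixed equilibrium for $u$,
\item some fixed outcome $\omega$ has probability $t$ under $\sigma(u,t)$, and
\item for each $i$, the dimension $r_i$ of $L_i(\sigma(u,t))$ is constant.
\end{enumerate}
We write $M=\sigma(B)$ and call player $i$ \emph{active} if $r_i>0$.
\end{definition}

\begin{lemma}\label{lem:sweep}
Every indeterminate game form has a subform with a sweep.
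\end{lemma}

Along a sweep, player $i$ imposes $r_i$ equations, and one degree of freedom must be left over to move the outcome distribution. The next lemma lets us make this count in any coordinates that suffice to describe the equations.

\begin{lemma}\label{lem:count}
Consider a sweep, a set $J$ of players, and a semialgebraic map $\pi$ on $M$. Suppose that, for each $i\in J$, the space $L_i(\sigma)$ depends on $\sigma\in M$ only through $\pi(\sigma)$.
\begin{enumerate}
\item\label{weak} We have $\dim\pi(M)\geq\sum_{i\in J}r_i$. In particular, $L_i$ is not constant on $M$ if $i$ is active.
\item\label{strict} If $p(\sigma)$, too, depends only on $\pi(\sigma)$, then $\dim\pi(M)\geq1+\sum_{i\in J}r_i$. In particular, $\dim M\geq1+\sum_ir_i$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:two}
Every sweep has at least two active players.
\end{lemma}

\section{Basic examples}\label{sec:examples}

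The equilibria in this section are completely mixed, so only indifference conditions have to be checked. When $\Omega=\{a,b,c\}$ and $u_i(b)\neq u_i(a)$, let
\begin{equation*}
\rho_i=\frac{u_i(c)-u_i(a)}{u_i(b)-u_i(a)}.
\end{equation*}
Player $i$ then has the same indifference conditions as a player with payoff $p_b+\rho_ip_c$.

In Example~1, player~1 answers a question with yes or no, or delegates it to player~2, who says yes or no. Player~3 picks the question. For the first question, yes gives $a$ and no gives $b$. For the second, yes gives $c$ and no gives $a$. Player~4 can bypass players 1 and~3, in which case player~2's answer is applied to the first question. All choices are simultaneous.

Let $t$ be the probability of delegation, $w$ that of player~2 saying yes, $z$ that of the first question, and $e$ that of a bypass. Let $h$ be the probability that player~1's direct or delegated answer is yes. Player $i$'s payoff is
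\begin{equation*}
(1-e)\bigl[z(1-h)+\rho_i(1-z)h\bigr]+e(1-w).
\end{equation*}
All players are indifferent if
\begin{gather*}
z=\frac{\rho_1}{1+\rho_1},\qquad h=\frac1{1+\rho_3},\qquad 1-w=z(1-h)+\rho_4(1-z)h,\\
\frac e{1-e}=t(1-z)(\rho_2-\rho_1).
\end{gather*}
Player~1 has three strategies but imposes only one equation, which leaves $t$ free. For $\rho$ near $(1,2,1,1)$, the numbers $z$, $h$, and $w$ are near $\frac12$. Every $t\in(0,\frac12)$ then gives an equilibrium in which player~1 says yes with probability $h-tw$ and no with probability $1-h-t(1-w)$. Since $p_c=(1-e)(1-z)h$ is strictly decreasing in $t$, this $2\times2\times2\times3$ game form is indeterminate.

We can instead make the bypass an additional strategy of player~1 or of player~3. The same equations apply with $\rho_4=\rho_1$ or $\rho_4=\rho_3$. This gives indeterminate game forms of formats $2\times2\times4$ and $2\times3\times3$.

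In Example~2, five players each choose a bit. Suppose player~5 chooses $1$. Then the outcome is $a$ if players 2 and~3 both differ from player~1, and $b$ otherwise. Suppose player~5 chooses $0$. Then the outcome is $c$ if player~2 differs from player~1 while player~4 agrees with player~1, and $a$ otherwise. If the five players choose $1$ with probabilities $z,w,x,y,t$, player $i$'s payoff is
\begin{equation*}
t\bigl[1-z(1-w)+x(z-w)\bigr]+\rho_i(1-t)\bigl[(1-z)w+y(z-w)\bigr].
\end{equation*}
Here, the single equation $z=w$ makes two players indifferent, namely 3 and~4. With $z=w=s$, the other conditions are $(1+\rho_5)s(1-s)=1$ and
\begin{equation*}
t(x-1+s)+\rho_1(1-t)(y-s)=0,\qquad t(s-x)+\rho_2(1-t)(1-s-y)=0.
\end{equation*}
At $(\rho_1,\rho_2,\rho_5,t)=(0,2,\frac72,\frac12)$, a solution is $(s,x,y)=(\frac13,\frac23,\frac12)$. The root $s$ is simple, and the linear system for $(x,y)$ is nonsingular because $\rho_1\neq\rho_2$. So the solution persists for all nearby $\rho$ and $t$, with $s$ independent of $t$. As $p_c=(1-t)s(1-s)$, the game form is indeterminate.

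Example~3 is due to \citet{KLM08}. Its outcome matrix is
\begin{equation*}
\begin{pmatrix}c&a&b&b\\ d&a&a&b\\ c&d&b&c\end{pmatrix}.
\end{equation*}
Normalize $u_i(b)=0$ and write $(\alpha_i,\gamma_i,\delta_i)$ for the utilities of $a,c,d$. The column player is indifferent if the row probabilities are proportional to $(-\delta_2,\gamma_2,\alpha_2)$. The row player is indifferent if the column probabilities satisfy $\alpha_1y_3=(\gamma_1-\delta_1)y_1$ and $\gamma_1y_4=(\alpha_1-\delta_1)y_2$. Take utilities $(1,1,0)$ for the row player and $(1,1,-1)$ for the column player. We obtain the segment $y=\frac12(t,1-t,t,1-t)$, along which $p_a=(2-t)/6$. The row probabilities and the endpoints of the segment vary continuously with $u$, so this game form is indeterminate as well.

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:formats}
Fix a format with $n$ players and a number $q$ of outcomes. All deterministic game forms of this size are determinate if and only if one of the following holds:
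\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item\label{few} $q\leq2$, or $n=2$ and $q=3$.
\item\label{small} The format is $2\times k$ for some $k$, or $3\times3$, or $2\times2\times2$.
\item\label{new} The format is $2\times2\times3$ or $2\times2\times2\times2$.
\end{enumerate}
All game forms of this size, deterministic or not, are determinate if and only if condition~\ref{few} or condition~\ref{small} holds.
\end{theorem}

The proof is in Appendix~\ref{app:formats}. Necessity comes from the examples above and from two variants with lotteries. For sufficiency, the main work concerns condition~\ref{new}. In both formats, the space of mixed profiles has dimension four, while Lemmas \ref{lem:count} and~\ref{lem:two} require $\dim M\geq3$. We show that this leaves just two possibilities, which are the mechanisms of Examples 1 and~2.

In the first, the player with three strategies can only ever move the outcome distribution along one line. If the game form is deterministic, a second player is then confined to the same line, and the two cannot both be active. In the second, one equation on the strategies of two players removes the influence of all others. If the game form is deterministic, the others can affect the incentives of these two players only through a single number. In each case, one degree of freedom is missing. A lottery or one more player can supply it.

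\section{The Borda rule}\label{sec:borda}

There are four candidates $A,B,C,D$, who are the outcomes. Each voter submits a ranking, which awards $3$, $2$, $1$, and $0$ points. The candidate with the highest total wins, and ties are broken uniformly at random. We write $BDAC$ for the ballot that ranks $B$ first and $C$ last with $D$ above $A$.

\begin{theorem}\label{thm:borda}
The Borda rule with four candidates is indeterminate for every even number $n\geq8$ of voters.
\end{theorem}

Here are the equilibria for eight voters. Voter~2 casts $BCDA$ with probability $z$ and $CBDA$ otherwise. Voter~3 casts $CADB$ with probability $w$ and $CDAB$ otherwise. Let $Z$ and $W$ be the indicators of the first of these ballots for voters 2 and~3, respectively. Voters 4 to~8 cast
\begin{equation*}
BCDA,\quad CDAB,\quad ABDC,\quad ABDC,\quad ACDB.
\end{equation*}
Throughout, we subtract $13$ from every total. If voter~1 awards $(a,b,c,d)$ points to $(A,B,C,D)$, the totals are
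\begin{equation}\label{totals}
(a-2+W,\ \ b-4+Z,\ \ c-Z,\ \ d-4-W).
\end{equation}
Voter~1 mixes over the four ballots in Table~\ref{tab:winners}.

\begin{table}[ht]
\centering
\begin{tabular}{cc|cccc}
&&\multicolumn{4}{c}{$(Z,W)$}\\
ballot&probability&$(1,0)$&$(0,0)$&$(1,1)$&$(0,1)$\\\hline
$BDAC$&$v_1$&$B$&$C$&$A,B$&$A,C$\\
$BADC$&$v_2$&$A,B$&$A,C$&$A$&$A$\\
$DBAC$&$v_3$&$A,B,C,D$&$C$&$A$&$A,C$\\
$ABDC$&$t$&$A$&$A$&$A$&$A$
\end{tabular}
\caption{The candidates with the highest total.}\label{tab:winners}
\end{table}

The first, second, and fourth ballots all yield mixtures of $A$ and the lottery $L=zB+(1-z)C$. One equation therefore makes voter~1 indifferent among all three. The fourth ballot elects $A$ whatever $Z$ and $W$ are, so its probability does not enter the indifference conditions of voters 2 and~3. This leaves $t$ free, and $t$ moves the outcome distribution. The third ballot gives voters 2 and~3 the trade-offs that keep them willing to mix. Appendix~\ref{app:borda} constructs an open set of utility profiles for which no voter gains from any of the $24$ ballots.

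\section{Discussion}\label{sec:discussion}

The Borda rule is anonymous, neutral, and monotonic. Theorem~\ref{thm:borda} thus shows that these properties do not ensure determinacy, and that the known theorems for plurality and negative plurality voting do not extend to all scoring rules. In the construction, one voter adjusts the support for $A$ in steps that all trade $A$ against the same lottery.

Theorem~\ref{thm:borda} concerns Nash equilibria and exactly four candidates. We make no claim about refinements or about larger numbers of candidates. With two candidates, the Borda rule is determinate by Theorem~\ref{thm:formats}. We do not know whether it is determinate with three. By Examples 1 and~2, a proof that it is would have to use more than the number of outcomes.

\appendix

\section{Auxiliary results}\label{app:aux}

\subsection{Semialgebraic sets}

We use the following standard facts; see \citet{BCR98}. Sets defined from semialgebraic sets by first-order formulas are semialgebraic. A semialgebraic set is infinite exactly when its dimension is positive, and it has interior points exactly when its dimension is full. Its dimension equals the Krull dimension of its ring of polynomial functions.

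A semialgebraic map does not increase dimension. The set of points over which its fiber has a given dimension $e$ is semialgebraic, and if this set has dimension $d\geq0$, its preimage has dimension $d+e$. Every semialgebraic surjection has a semialgebraic right inverse. Finally, a semialgebraic map on an open set is analytic on a dense open subset.

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:sweep}]
There are finitely many subforms and outcomes. So there are a subform, an outcome $\omega$, and a nonempty open set of $u$ for which the completely mixed equilibria of the subform give $\omega$ infinitely many different probabilities. The set of pairs $(u,t)$ such that $t$ is one of these probabilities has dimension $\dim\cU+1$ and hence interior points. Select a corresponding equilibrium $\sigma(u,t)$ semialgebraically. On a suitable open box, $\sigma$ is analytic and each $D_ip(\sigma(u,t))$ has constant rank.
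\end{proof}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:count}]
Let
\begin{equation*}
G=\{(\pi(\sigma),u):\sigma\in M\text{ and }u_i\perp L_i(\sigma)\text{ for all }i\in J\}.
\end{equation*}
The fiber of $G$ over any point of $\pi(M)$ is a linear subspace of $\cU$ of codimension $\sum_{i\in J}r_i$. Hence,
\begin{equation*}
\dim G=\dim\pi(M)+\dim\cU-\sum_{i\in J}r_i.
\end{equation*}
The projection of $G$ to $\cU$ has interior points, which gives~\ref{weak}. Under the hypothesis of~\ref{strict}, the map $(\pi(\sigma),u)\mapsto(u,p_\omega(\sigma))$ is well defined and semialgebraic on $G$. Its image contains $B$, so $\dim G\geq\dim\cU+1$. For the two special cases, take $\pi$ constant or the identity.
\end{proof}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:two}]
This is an envelope argument. Suppose no player other than $i$ is active, and let $P(u,t)=p(\sigma(u,t))$. By the chain rule, every partial derivative of $P$ lies in $L_i(\sigma(u,t))$ and is thus orthogonal to $u_i$. So $f=u_i\cdot P$ satisfies $\partial f/\partial t=0$ and $\partial f/\partial u_i(\omega)=P_\omega=t$. This contradicts the equality of mixed partial derivatives.
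\end{proof}

\subsection{Minimal subforms}

Call a subform with a sweep \emph{minimal} if none of its proper subforms has a sweep.

\begin{lemma}\label{lem:minimal}
Consider a sweep of a minimal subform, and ignore players with one strategy.
\begin{enumerate}
\item\label{nonzero} No $D_ip$ vanishes identically. If $M$ has full dimension, every player is active.
\item\label{phi} If $M$ has codimension one, the polynomials that vanish on $M$ are the multiples of one nonconstant polynomial $\varphi$.
\item\label{factor} Suppose $i$ is active, $k_i\geq3$, and $D_ip$ has rank at most one everywhere. Then $D_ip=g\lambda$ for a polynomial column $g$ and a polynomial row $\lambda$ that depend on disjoint sets of players. Neither $g$ nor $\lambda$ takes all its values in a single line through the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
No pure strategy is equivalent to a mixture of the same player's other strategies, in the sense of giving the same distribution against all opposing profiles. Otherwise, we could transfer its probability to that mixture. This would change neither $p$ nor any $L_j$ and would give a sweep of a proper subform. Part~\ref{nonzero} follows, because a polynomial that vanishes on an open set is zero.

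For~\ref{phi}, the ideal of polynomials vanishing on $M$ is prime, since $\sigma$ is analytic and $B$ is connected. It has height one and is therefore principal.

For~\ref{factor}, write $D_ip=g\lambda$ over the field of rational functions, scaled so that the entries of $g$ are polynomials without a common factor. By unique factorization, the entries of $\lambda$ are polynomials too. Degrees in any one player's variables add under multiplication, so no player's variables occur in both $g$ and $\lambda$. If the values of $g$ lay in one line, $L_i$ would be constant on $M$, contrary to Lemma~\ref{lem:count}\ref{weak}. If those of $\lambda$ did, $p$ would depend on $\sigma_i$ only through one linear function. Every strategy of $i$ would then be equivalent to a mixture of a pure maximizer and a pure minimizer of this function, which is impossible for $k_i\geq3$.
\end{proof}

\section{Proofs of main results}\label{app:proofs}

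\subsection{Proof of Theorem~\ref{thm:formats}}\label{app:formats}

\noindent{\bfseries\itshape Necessity.}
Order the players so that $k_1\leq\dots\leq k_n$, and suppose all three conditions fail. If $n=2$, then $q\geq4$, $k_1\geq3$, and $k_2\geq4$, so we can enlarge Example~3. If $n\geq3$, then $q\geq3$. For $n=3$, we have $k_3\geq4$ or $k_2\geq3$, and for $n=4$, we have $k_4\geq3$. One of the three versions of Example~1 then applies. For $n\geq5$, Example~2 applies.

It remains to treat the formats in condition~\ref{new} with lotteries over three outcomes. Let $f$ and $f'$ be functions that are affine in each player's variables. For small $\epsilon>0$,
\begin{equation*}
p=\tfrac13(a+b+c)+\epsilon f\,(b-a)+\epsilon f'\,(c-a)
\end{equation*}
comes from a game form. Its indifference conditions are those of the payoffs $f+\rho_if'$.

For $2\times2\times3$, give players $1,2,3$ the variables $(v_1,v_2)$, $w$, and $z$. Put $h=v_1+v_2w$, $f=z(2h-1)-w/3$, and $f'=h$. All players are indifferent if $z=-\rho_1/2$, $h=\frac12$, and $v_2(\rho_2-\rho_1)=\frac13$. For $(\rho_1,\rho_2)$ near $(-1,0)$, every $w\in(0,1)$ thus gives a completely mixed equilibrium, and $f=-w/3$.

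For $2\times2\times2\times2$, give the players the variables $z,w,x,y$. Put $f=(z-w)x-z/2$ and $f'=(z-w)y$. All players are indifferent if $z=w$, $x+\rho_1y=\frac12$, and $x+\rho_2y=0$. For $(\rho_1,\rho_2)$ near $(0,-1)$, both $x$ and $y$ are near $\frac12$. Every $z\in(0,1)$ gives an equilibrium, and $f=-z/2$.

\medskip
\noindent{\bfseries\itshape Sufficiency: preliminaries.}
Suppose a game form covered by the theorem is indeterminate. By Lemma~\ref{lem:sweep}, it has a minimal subform with a sweep. By Lemma~\ref{lem:two}, at least two players have several strategies in this subform, so the subform is again covered by the theorem. We work with it from now on. Lemmas \ref{lem:count} and~\ref{lem:two} give
\begin{equation}\label{basic}
\dim M\geq1+\sum_ir_i\geq3.
\end{equation}

\medskip
\noindent{\bfseries\itshape Condition~\ref{few}.}
If $q\leq2$, the space $L_i$ of an active player can only be the line of vectors whose entries sum to zero. This contradicts Lemma~\ref{lem:count}\ref{weak}.

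Let $n=2$ and $q=3$, and write $\sigma=(x,y)$. We show that the payoffs do not move with $t$; compare \citet{MasColell10} and \citet{Pimienta10}. For $v\in\R^\Omega$, the equation $v^\top D_2p(x')=0$ is a linear system in $x'\in\R^{k_1-1}$ whose coefficients are linear in $v$. It is solvable for an open set of $v$, namely the $u_2$ that occur in $B$. So its coefficient matrix and its augmented matrix have the same generic rank, and it is solvable for all $v$ outside a proper algebraic set. The same holds with the players exchanged.

Choose $(u,t)\in B$ such that $u_1$ and $u_2$ avoid both algebraic sets and form a basis together with $(1,1,1)$. Player~1's indifference means that $u_1\cdot p(x',y(u,t))$ does not depend on $x'$. Neither, then, does its $t$-derivative $u_1^\top D_2p(x')\,\partial_ty$. This derivative is zero for some $x'$ and hence for all. Since also $u_1^\top D_1p(y)=0$, the vector $\partial_tp(\sigma(u,t))$ is orthogonal to $u_1$. It is likewise orthogonal to $u_2$, and its entries sum to zero. So it is zero, although its $\omega$-entry is $1$.

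\medskip
\noindent{\bfseries\itshape Condition~\ref{small}.}
Let $n=2$, and suppose $k_i\geq3$ and $r_i=1$. Then the opponent's strategies in $M$ cannot have full dimension. Otherwise, all $2\times2$ minors of $D_ip$ would vanish identically. Both factors in Lemma~\ref{lem:minimal}\ref{factor} would have to depend on the only opponent, which is impossible.

For $2\times k$, apply Lemma~\ref{lem:count}\ref{weak} with $\pi(\sigma)=\sigma_1$ and $J=\{2\}$. It shows that $r_2=1$ and that player~1's strategies in $M$ have full dimension. Hence $k=2$, contrary to~\eqref{basic}.

For $3\times3$, \eqref{basic} shows that some $r_i$ equals $1$, say $r_1$. Then player~2's strategies in $M$ have dimension at most one. So $\dim M\leq3$, and \eqref{basic} gives $r_2=1$. Now player~1's strategies in $M$ also have dimension at most one, and $\dim M\leq2$.

For $2\times2\times2$, $M$ has full dimension by~\eqref{basic}. All three players are then active, and \eqref{basic} gives $3\geq4$.

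\medskip
\noindent{\bfseries\itshape Condition~\ref{new}.}
The game form is now deterministic, and there are four variables. For $2\times2\times2\times2$, $M$ cannot have full dimension, since all four players would be active. So exactly two players are active. For $2\times2\times3$, either the player with three strategies is active or exactly the other two are. This leaves two cases.

\emph{Case 1: exactly two players are active, and each has two strategies.}
Let $z,w$ be their variables, and let $v$ collect the other two variables. Some player is inactive, so $\dim M=3$. Take $\varphi$ from Lemma~\ref{lem:minimal}\ref{phi}. For each inactive $i$, it divides all entries of the nonzero matrix $D_ip$, which does not involve $i$'s variables. So $\varphi$ depends only on $(z,w)$ and is affine in each of them. All derivatives of $p$ with respect to $v$ are divisible by $\varphi$. Therefore,
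\begin{equation*}
p(v,z,w)=p^0(z,w)+\varphi(z,w)H,
\end{equation*}
where $p^0$ is the restriction of $p$ to the pure profile $v=0$ and $H$ is a polynomial vector.

Suppose $\varphi$ does not involve $w$. Then $z$ is constant on $M$, and so is $\partial_wp=\partial_wp^0$. This contradicts Lemma~\ref{lem:count}\ref{weak}. By symmetry, $\varphi$ involves both variables. Comparing degrees shows that $H$ depends only on $v$.

The nonzero function $\varphi$ vanishes at an interior point of the unit square. So it is positive at some corner $s^+$ and negative at some corner $s^-$. Let $v$ be pure with $H(v)\neq0$. Both $p(v,s^+)-p^0(s^+)$ and $p^0(s^-)-p(v,s^-)$ are differences of two unit vectors and positive multiples of $H(v)$. Hence, $H(v)$ has its negative entry at the outcome $p^0(s^+)$ and its positive entry at $p^0(s^-)$. It is thus a multiple of the fixed vector $e=p^0(s^-)-p^0(s^+)$.

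Since $H$ is affine in each player's variables, $H(v)=h(v)e$ for all $v$, with a scalar polynomial $h$. Now $p$, $\partial_zp$, and $\partial_wp$ depend only on $(z,w,h(v))$. On $M$, this triple ranges over a set of dimension at most two, because $\varphi(z,w)=0$. Lemma~\ref{lem:count}\ref{strict} requires dimension three.

\emph{Case 2: the format is $2\times2\times3$, and the player with three strategies is active.}
Call this player~1, with variables $v$, and let $z,w$ be the other variables. Another player is active, so \eqref{basic} gives $r_1\leq2$. If $r_1=2$, then $M$ has full dimension and all players are active, contrary to~\eqref{basic}. Thus $r_1=1$.

We claim that $D_1p$ has rank at most one everywhere. If not, one of its $2\times2$ minors is a nonzero polynomial in $(z,w)$ that vanishes on $M$. Then $\dim M=3$, and $\varphi$ depends only on $(z,w)$. By~\eqref{basic}, one player is inactive, say the one with variable $z$. So $\varphi$ also divides the nonzero vector $\partial_zp$, which does not involve $z$. Hence, $\varphi$ is a constant multiple of $w-w_0$ for some $w_0$. It follows that $w=w_0$ on $M$ and that $p(v,z,w_0)$ does not depend on $z$. Then $L_1$ is constant on $M$, contrary to Lemma~\ref{lem:count}\ref{weak}. This proves the claim.

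By Lemma~\ref{lem:minimal}\ref{factor}, we may name the variables so that $D_1p=g(z)\lambda(w)$. Here, $g(0),g(1)$ are linearly independent, and so are $\lambda(0),\lambda(1)$. For pure $z$ and $w$, the outcomes of player~1's three strategies are not all equal, and their differences are multiples of $g(z)$. So $g(z)$ is a positive multiple of $a_z-b_z$ for two outcomes $a_z$ and $b_z$, and exactly these two outcomes occur. Player~1 obtains $a_z$ from those pure strategies that maximize $\lambda(w)v$. This set of strategies does not depend on $z$. Extending to mixed strategies, we get
\begin{equation*}
p(v,z,w)=b(z)+h(v,w)\bigl(a(z)-b(z)\bigr),
\end{equation*}
where $a(z)$ and $b(z)$ are affine in $z$ and $h$ is a scalar polynomial.

Both player~1 and the player with variable $w$ can move $p$ only along $a(z)-b(z)$. On $M$, their spaces $L_i$ therefore depend only on $z$. By Lemma~\ref{lem:count}\ref{weak}, they cannot both be active. So the second active player is the one with variable $z$. But $p$, $L_1$, and $\partial_zp$ depend only on the pair $(z,h)$, whereas Lemma~\ref{lem:count}\ref{strict} requires dimension three.\qed

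\subsection{Proof of Theorem~\ref{thm:borda}}\label{app:borda}

We first take $n=8$. Let $\sigma^0$ be the profile of Section~\ref{sec:borda} with $v_1=v_2=z=w=\frac12$ and $v_3=t=0$. Under $\sigma^0$, the total of $A$ is $-1$, $0$, or $1$ with probabilities $\frac14,\frac12,\frac14$. Independently, the totals of $(B,C)$ are $(0,-1)$ or $(-1,0)$ with equal probability. Candidate $D$ never wins. Let $u^0$ be the utility profile in Table~\ref{tab:utilities}, where $\eta>0$ is small and $K$ is large.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|l}
voter&utilities of $A,B,C,D$&assigned ballots&exceptional ballots\\\hline
$1$&$(0,1,-1,6)$&see Table~\ref{tab:winners}&$ADBC$\\
$2$&$(0,1,1,-K)$&$BCDA$, $CBDA$&$BDCA$, $CDBA$\\
$3$&$(0,-1,1,-K)$&$CADB$, $CDAB$&$ACDB$, $ADCB$\\
$4$&$(0,2,1,-K)$&$BCDA$&\\
$5$&$(-\eta,-1,1,-K)$&$CDAB$&\\
$6,7$&$(0,-1,-10,-K)$&$ABDC$&\\
$8$&$(0,-10,-1,-K)$&$ACDB$&
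\end{tabular}
\caption{The utility profile $u^0$.}\label{tab:utilities}
\end{table}

\medskip
\noindent{\bfseries\itshape Step 1: at $(u^0,\sigma^0)$, every ballot that is neither assigned nor exceptional is strictly worse than the assigned ones.}
We write $(a,b,c,d)$ for the points awarded by the ballot under consideration. For voters 2 to~8, a ballot that lets $D$ win with positive probability is strictly worse once $K$ is large. For these voters, it therefore suffices to compare ballots as if $D$ could not win.

We use the following observation about an election among $A,B,C$.
\begin{itemize}
\item[$(*)$] Suppose the totals of $(B,C)$ are $(0,-1)$ or $(-1,0)$ with equal probability, independently of the total of $A$, and the latter is at most $0$ with positive probability. Raise the total of $B$, lower that of $C$, or do both, by fixed positive integers. Then $B$ becomes strictly more likely to win than $C$. The same holds with $B$ and $C$ exchanged.
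\end{itemize}
Indeed, the two are equally likely to win before the change. The change never lowers the winning chance of $B$ and never raises that of $C$. It strictly lowers that of $C$ when the totals were $(-1,0)$ and the total of $A$ is at most $0$.

\emph{Voter 1.} By Table~\ref{tab:winners}, all assigned ballots pay $0$. By~\eqref{totals}, $D$ can win only if $d=3$, $c=0$, and $a\leq1$, that is, only with $DBAC$. Every other ballot pays $p_B-p_C$. If $a\leq2$, this is negative by~$(*)$ unless $(b,c)=(3,0)$, which gives $BDAC$ and $BADC$. If $a=3$, then $B$ never wins, and $C$ sometimes wins unless $c=0$. This gives $ABDC$ and $ADBC$.

\emph{Voter 2.} The payoff is $1-p_A$. The totals of $B$ and $C$ are the distinct numbers $b-3$ and $c-3$, and the total of $A$ is raised by $a$. So $p_A$ is minimal exactly when $a=0$ and $\max(b,c)=3$. These are the four listed ballots.

\emph{Voters 3 and 5.} Set $\eta=0$ for the moment, so that the payoff is $p_C-p_B$. Under $CDAB$, the lowest possible total of $A$ is $-1$. Another ballot adds $(a-1,b,c-3)$ to the totals of $A,B,C$. If $a\leq2$, the payoff is negative by~$(*)$ unless $(b,c)=(0,3)$. If $a=3$, then $C$ never wins, and $B$ sometimes wins unless $b=0$. So the best ballots are $CDAB$, $CADB$, $ACDB$, and $ADCB$. Among them, $CDAB$ uniquely minimizes $p_A$. It is thus the unique best ballot of voter~5 for small $\eta>0$.

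For the remaining voters, suppose a deviation raises the totals of $B$ and $C$ relative to that of $A$ by $\beta$ and $\gamma$. We keep the total of $A$ as under $\sigma^0$. If one of $B,C$ leads the other and has total $s$, it wins with probability $F(s)/24$. If both have total $s$, each wins with probability $G(s)/24$. The values are
\begin{equation*}
\begin{array}{c|ccccc}
s&\leq-2&-1&0&1&\geq2\\\hline
F(s)&0&3&12&21&24\\
G(s)&0&2&7&11&12
\end{array}
\end{equation*}
Writing $P_B=48p_B$ and $P_C=48p_C$, we obtain
\begin{equation*}
(P_B,P_C)=\begin{cases}
(F(\beta),\,F(\beta))&\text{if }\beta=\gamma,\\
(F(\beta)+G(\gamma),\,G(\gamma))&\text{if }\beta=\gamma+1,\\
(F(\beta)+F(\beta-1),\,0)&\text{if }\beta\geq\gamma+2,
\end{cases}
\end{equation*}
and symmetrically for $\gamma>\beta$.

\emph{Voter 4} maximizes $2P_B+P_C$, which is $36$ at the assigned ballot. Here, $\beta=b-a-3\leq0$ and $\gamma=c-a-2\leq1$. The only other ballot with $\beta=0$ is $BDCA$, which has $\gamma=-1$ and value $30$. If $\gamma=1$, then $\beta\leq-1$ and the value is $33$. In all other cases, $\beta\leq-1$ and $\gamma\leq0$, so the value is at most $2\cdot3+15=21$.

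\emph{Voters 6 and 7} minimize $P_B+10P_C$, which is $132$ at the assigned ballot. Here, $\beta=b-a+1$ and $\gamma=c-a+3$, so $\gamma\geq0$ and $\beta\leq\gamma+1$. The only other ballot with $\gamma=0$ is $ADBC$, which has $\beta=-1$ and value $142$. If $\gamma\geq1$ and $\beta=\gamma+1$, the value is at least $35+110=145$. If $\gamma\geq1$ and $\beta\leq\gamma$, it is at least $210$. \emph{Voter 8} is symmetric, with $B$ and $C$ exchanged.

The strict inequalities of this step persist in a neighborhood $N$ of $(u^0,\sigma^0)$.

\medskip
\noindent{\bfseries\itshape Step 2: the indifference conditions.}
Let $T=\frac14(A+B+C+D)$ and, as before, $L=zB+(1-z)C$. By Table~\ref{tab:winners}, voter~1 is indifferent among the assigned ballots if
\begin{align}
u_1\cdot(L-A)&=0,\label{e1}\\
u_1\cdot\bigl[(1-w)\bigl(zT+(1-z)C-A\bigr)+\tfrac12w(1-z)(C-A)\bigr]&=0.\label{e2}
\end{align}
Voters 2 and~3 are indifferent if
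\begin{align}
\bigl[(1-\tfrac w2)v_1+\tfrac{1-w}2v_2\bigr]\kappa_2+v_3e_2&=0,\label{e3}\\
\tfrac12(v_1+v_2)\kappa_3+v_3e_3&=0,\label{e4}
\end{align}
where
\begin{align*}
\kappa_2&=u_2\cdot(B-C),&e_2&=u_2\cdot\bigl[(1-w)(T-C)+\tfrac w2(A-C)\bigr],\\
\kappa_3&=u_3\cdot(A-L),&e_3&=u_3\cdot\bigl[z(A-T)+\tfrac{1-z}2(A-C)\bigr].
\end{align*}
At $u^0$ and $z=w=\frac12$, equations \eqref{e1} and~\eqref{e2} hold, $\kappa_2=\kappa_3=0$, and $e_2<0<e_3$ for large $K$.

Fix a small $\epsilon>0$. Let $\sigma^\epsilon$ have $z=w=\frac12$, $v_1=v_2=(1-\epsilon)/2$, $v_3=\epsilon$, and $t=0$. Raise $u_2(B)$ and lower $u_3(A)$, each by an amount of order $\epsilon$, so that \eqref{e3} and~\eqref{e4} hold at $\sigma^\epsilon$. Call the resulting utility profile $u^\epsilon$. We have $\kappa_2>0>\kappa_3$, and $(u^\epsilon,\sigma^\epsilon)$ is an interior point of $N$ if $\epsilon$ is small enough.

Now let $u$ range over a small open neighborhood of $u^\epsilon$. Equation~\eqref{e1} determines $z$ continuously. Equation~\eqref{e2} is affine in $w$ and reads $\frac14(1-2w)=0$ at $u^\epsilon$, so it determines $w$ continuously. The coefficients of $(v_1,v_2)$ in \eqref{e3} and~\eqref{e4} have determinant $\kappa_2\kappa_3/4\neq0$. These two homogeneous equations therefore determine a positive vector $(v_1,v_2,v_3)$ up to scale, again continuously. For $t\geq0$, scale it to have sum $1-t$, and call the resulting profile $\sigma(u,t)$. For all $u$ near $u^\epsilon$ and all sufficiently small $t$, the pair $(u,\sigma(u,t))$ lies in $N$ and satisfies \eqref{e1}--\eqref{e4}.

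\medskip
\noindent{\bfseries\itshape Step 3: the exceptional ballots.}
Voter~1's ballot $ADBC$ elects $A$ for sure, just as $ABDC$ does.

Voter~2's ballots $BDCA$ and $CDBA$ give the same results as $BCDA$ and $CBDA$, respectively, unless voter~1 casts $DBAC$ and $W=0$. In that event, they replace $T$ by $D$ and $C$ by $\frac12(C+D)$. As $D$ is voter~2's worst candidate, neither is profitable.

Voter~3's ballots $ACDB$ and $ADCB$ elect $A$ for sure. The payoff of the assigned ballot $CADB$ exceeds $u_3(A)$ by
\begin{equation*}
-\tfrac12v_1\kappa_3+\tfrac12v_3(1-z)\,u_3\cdot(C-A)>0.
\end{equation*}

Hence, $\sigma(u,t)$ is an equilibrium. Its outcome distribution is $(1-t)\,p(\sigma(u,0))+tA$, and $p(\sigma(u,0))\neq A$. So $O(u)$ contains a nondegenerate segment for every $u$ in a nonempty open set.

\medskip
\noindent{\bfseries\itshape Step 4: more voters.}
Add pairs of voters who cast $CDAB$ and $BADC$. Each pair gives every candidate three points, which we subtract again. The first voter of a pair has the utilities of voter~5 at $u^0$. The second has utilities $(\eta,1,-1,-K)$. No deviation of the second voter raises the total of $A$ by more than one. So for $\eta=0$, observation~$(*)$ leaves only $BADC$ and $BDAC$ as best ballots against $\sigma^0$, and a small $\eta>0$ selects $BADC$. Step~1 thus covers the new voters, and Steps 2 and~3 are unchanged.\qed

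\begin{thebibliography}{99}

\bibitem[Bochnak et~al.(1998)]{BCR98}
Bochnak, J., M. Coste, and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.

\bibitem[De~Sinopoli(2001)]{DeSinopoli01}
De Sinopoli, F. (2001). On the generic finiteness of equilibrium outcomes in plurality games. \emph{Games and Economic Behavior} 34.

\bibitem[De~Sinopoli et~al.(2015)]{DIP15}
De Sinopoli, F., G. Iannantuoni, and C. Pimienta (2015). On stable outcomes of approval, plurality, and negative plurality games. \emph{Social Choice and Welfare} 44.

\bibitem[Govindan and McLennan(2001)]{GM01}
Govindan, S. and A. McLennan (2001). On the generic finiteness of equilibrium outcome distributions in game forms. \emph{Econometrica} 69.

\bibitem[Harsanyi(1973)]{Harsanyi73}
Harsanyi, J. C. (1973). Oddness of the number of equilibrium points: a new proof. \emph{International Journal of Game Theory} 2.

\bibitem[Kreps and Wilson(1982)]{KW82}
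Kreps, D. M. and R. Wilson (1982). Sequential equilibria. \emph{Econometrica} 50.

\bibitem[Kukushkin et~al.(2008)]{KLM08}
Kukushkin, N. S., C. M. Litan, and F. Marhuenda (2008). On the generic finiteness of equilibrium outcome distributions in bimatrix game forms. \emph{Journal of Economic Theory} 139.

\bibitem[Litan et~al.(2015)]{LMS15}
Litan, C., F. Marhuenda, and P. Sudh\"olter (2015). Determinacy of equilibrium in outcome game forms. \emph{Journal of Mathematical Economics} 60.

\bibitem[Mas-Colell(2010)]{MasColell10}
Mas-Colell, A. (2010). Generic finiteness of equilibrium payoffs for bimatrix games. \emph{Journal of Mathematical Economics} 46.

\bibitem[Park(1997)]{Park97}
Park, I.-U. (1997). Generic finiteness of equilibrium outcome distributions for sender--receiver cheap-talk games. \emph{Journal of Economic Theory} 76.

\bibitem[Pimienta(2010)]{Pimienta10}
Pimienta, C. (2010). Generic finiteness of outcome distributions for two-person game forms with three outcomes. \emph{Mathematical Social Sciences} 59.

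\bibitem[Wilson(1971)]{Wilson71}
Wilson, R. (1971). Computing equilibria of $N$-person games. \emph{SIAM Journal on Applied Mathematics} 21.

\end{thebibliography}

\end{document}
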